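# Maximum likelihood estimation of a concave distribution function under additive noise: the limit distribution and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** A concave distribution function is to be estimated from observations perturbed by noise with a known, bounded, decreasing density. Jongbloed and van der Meulen (2009) found the pointwise limit distribution of a least squares (LS) estimator in this model, and conjectured that the maximum likelihood (ML) estimator has the same asymptotics. We prove this when the noise has a finite moment of some order greater than two. Besides concavity, the only assumption on the unknown distribution function is a negative second derivative at the point of interest. We also show that the conjecture is false without a condition on the tail of the noise: for suitable smooth noise densities, the ML estimator converges arbitrarily slowly.

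## 1. Introduction

Suppose we observe $Z_i=X_i+\varepsilon_i$, $i=1,\dots,n$, with all $X_i$ and $\varepsilon_i$ independent. The $X_i$ have an unknown distribution function $F_0$, concave on $[0,\infty)$, with decreasing density $f_0$. The $\varepsilon_i$ have a known, bounded, decreasing density $k$ on $[0,\infty)$. The observations then have density $g_0=k*f_0$.

Jongbloed and van der Meulen (2009), referred to as JM below, introduced an ML and an LS estimator of $F_0$. They assume that $k(x)=\int_x^\infty\kappa$ with $\kappa\ge0$ Lipschitz. Their main result, Theorem 6.1, shows that the LS estimator converges at a point at the optimal rate $n^{-2/5}$. The limit is expressed through the invelope process of Groeneboom, Jongbloed and Wellner (2001a, b). For the ML estimator JM prove consistency, and they conjecture that the same limit holds.

Deng, Han and Sen (2020) have since developed pivotal inference from limit theorems of this type, including that of JM. Benjrada, Durot and Lando (2026) study the concave majorant of a kernel deconvolution estimator. We know of no published rate or limit distribution for the ML estimator at a point.

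The difficulty is that the likelihood equations near a point involve the estimator on the whole half-line. Groeneboom and Wellner (1992) met the same obstacle without the concavity constraint. They proposed to split the equations into a local part and smooth remainders; see also Groeneboom (2013). We use this splitting, and most of our work goes into bounding the remainders.

All functions are extended by zero to $(-\infty,0)$. Our conditions on the noise are as follows.

**(A)** For $x\ge0$, $k(x)=\int_x^\infty\kappa$, where $0\le\kappa(x)\le C/(1+x)$ and $\int|\kappa(x+v)-\kappa(x)|\,dx\le C|v|^\alpha$ for some $\alpha\in(0,1]$.

**(B)** $\mathrm E\,\varepsilon_1^p<\infty$ for some $p>2$.

Given (B), the smoothness assumption of JM implies (A). Indeed, it gives $\kappa^2\le Ck\le C(1+x)^{-3}$, and splitting the integral at $|v|^{-1/2}$ gives $\alpha=1/2$. Condition (A) also admits the triangular density, which JM simulate but do not cover.

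Theorem 3.1 proves the conjecture under (A) and (B). It allows $f_0$ to be unbounded, discontinuous and arbitrarily heavy-tailed. Theorem 4.1 shows that (B) cannot be omitted, so the conjecture as originally stated is false. We do not determine the weakest tail condition that could replace (B).

Section 2 collects properties of the estimators. Section 3 derives the limit distribution and Section 4 gives the counterexample. The remainders are bounded in the Appendix.

## 2. The two estimators: definition and properties

Let $K$, $G_0$ and $\mathbb G_n$ be the distribution functions of the noise, the observations and the sample, and put $\nu_n=\mathbb G_n-G_0$. Except in Section 4, we rescale so that $k(0)=1$, and we take $p\le3$. For right-continuous $\psi$ of bounded variation, write
$$T\psi=k*d\psi=\psi-\kappa*\psi .$$

### 2.1. Maximum likelihood

The ML estimator $\hat F$ maximizes $\int\log(k*dF)\,d\mathbb G_n$ over concave distribution functions. By Theorem 2.1 of JM, it can be taken continuous and piecewise linear, with its knots at observations. We use any such version. Let $\hat f$ be its right derivative, and put
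$$\hat g=k*\hat f,\qquad \rho(dz)=\mathbb G_n(dz)/\hat g(z),\qquad \mu(dz)=\rho(dz)-dz\quad\text{on }[0,\infty).$$
Theorem 2.3 of JM states that
$$D(\theta):=\int\{K(z)-K(z-\theta)\}\,\mu(dz)\le0\quad(\theta\ge0),\qquad\text{with equality at the knots.}\tag{1}$$

Call $\psi$ *admissible* if it is eventually constant, vanishes at zero, jumps only at knots, and is convex on each component of $(0,\infty)\setminus\{\text{knots}\}$.

**Lemma 2.1.**

(i) *If $f$ is a decreasing subprobability density and $g=k*f$, then $g(z)/z$ is decreasing, and $K(z)f(z)\le g(z)\le f(z-v)+k(v)$ for $0<v<z$.*

(ii) *$\rho[t,2t]\le C(1+t)$ for all $t>0$.*

(iii) *If $\psi$ is admissible, then $\int T\psi\,d\mu\ge-\sum_\tau|\psi(\tau)-\psi(\tau-)|/(n\hat g(\tau))$.*

**Proof.** For (i), note that $g(z)/z=\int_0^1k(z(1-s))f(zs)\,ds$. The two bounds follow from monotonicity, after splitting the convolution at $z-v$ for the upper one. For (ii), $D(2t)\le0$ gives $K(t)\rho[t,2t]\le2t$.

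The left derivative of $D$ is $D'(\theta)=\int k(z-\theta)\mu(dz)$, so $\int T\psi\,d\mu=\int D'\,d\psi$. A knot $\tau$ maximizes $D$, and $D'$ drops by $1/(n\hat g(\tau))$ there. Hence $0\le D'(\tau)\le1/(n\hat g(\tau))$. Between knots, $\int D'\psi'=-\int D\,d\psi'\ge0$. This proves (iii). ∎

**Lemma 2.2.** *Under (A) and (B) there is a function $\beta$ with $\int_0^\infty(1+x)^p|\beta(x)|\,dx<\infty$ and the following property. If $w$ solves $\psi(x)=w(x)+\int_0^xw$, then*
$$T\psi=w+(k-\kappa)*w,\qquad w=T\psi+\beta*T\psi .$$

**Proof.** The first identity follows from $k(x)=1-\int_0^x\kappa$. For the second we use Gelfand's weighted form of the Paley–Wiener theorem (Gripenberg, Londen and Staffans, 1990, Chapter 4). It states that if $\int_0^\infty(1+x)^p|\varphi|<\infty$ and the Laplace transform satisfies $1+\mathcal L\varphi\ne0$ on $\operatorname{Re}s\ge0$, then $\delta_0+\varphi$ has a convolution inverse $\delta_0+\beta$ with $\beta$ in the same space.

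Take $\varphi=k-\kappa$. Then $1+\mathcal L\varphi(s)=(1+s)\mathcal Lk(s)$. This equals one at zero. It does not vanish elsewhere, because $s\mathcal Lk=1-\mathcal L\kappa$ and $\kappa$ is a probability density. ∎

### 2.2. Least squares

Let $\kappa$ be Lipschitz. Then $\ell=\sum_{j\ge1}\kappa^{*j}$ is locally Lipschitz on $[0,\infty)$ (JM, Lemma 2.4). Put $U_n(x)=x-\mathbb G_n(x)-(\ell*\mathbb G_n)(x)$.

The LS estimator is $\tilde F=1-\tilde s$, with right derivative $\tilde f$. Here $\tilde s$ minimizes $\frac12\int s^2-\int s\,dU_n$ over convex, decreasing, piecewise linear $s$ that have knots at observations, equal one at zero and vanish at the largest observation.

By Theorem 2.10 of JM, there is a function $\tilde D$ that is nonnegative at the observations, vanishes at the knots of $\tilde F$, and satisfies
$$\tilde D'(x)=\text{const}-\int_0^x(\tilde F-F_0)+\nu_n(x)+(\ell*\nu_n)(x).\tag{2}$$
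By their Theorem 3.3, $\tilde F$ is uniformly consistent if $\int(1-F_0)^2<\infty$.

## 3. Asymptotic distribution theory for the ML estimator

Let $W$ be standard two-sided Brownian motion and $Y(t)=\int_0^tW+t^4$. Groeneboom, Jongbloed and Wellner (2001a, Section 2) show that there is an almost surely unique function $H\ge Y$ with convex second derivative and $\int(H-Y)\,dH'''=0$. This *invelope* of $Y$ is almost surely three times differentiable at zero.

**Theorem 3.1.** *Assume (A) and (B). Suppose $f_0$ is differentiable at $x_0>0$ with $f_0'(x_0)<0$. Then*
$$\begin{pmatrix}n^{2/5}c_1\{\hat F(x_0)-F_0(x_0)\}\\ n^{1/5}c_2\{\hat f(x_0)-f_0(x_0)\}\end{pmatrix}\xrightarrow{d}-\begin{pmatrix}H''(0)\\H'''(0)\end{pmatrix},$$
*where*
$$c_1=\Big(\frac{24k(0)^4}{g_0(x_0)^2|f_0'(x_0)|}\Big)^{1/5},\qquad c_2=\Big(\frac{24}{|f_0'(x_0)|}\Big)^{3/5}\Big(\frac{k(0)^2}{g_0(x_0)}\Big)^{1/5}.$$
*If also $\kappa$ is Lipschitz and $\int(1-F_0)^2<\infty$, then*
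$$\hat F(x_0)-\tilde F(x_0)=o_P(n^{-2/5}),\qquad \hat f(x_0)-\tilde f(x_0)=o_P(n^{-1/5}).$$

This is the limit that JM obtain for the LS estimator. The sign differs because they state it for the survival function.

Put $e=\hat F-F_0$. The following bounds on the nonlocal terms are proved in the Appendix.

**Proposition 3.2.** *Assume (A), (B) and $f_0'(x_0)<0$. There are $\zeta,\delta>0$ such that, with probability tending to one:*

(a) *$\|e\|_{L^2[0,x_0+1]}\le n^{-1/3}$;*

(b) *$|\kappa*e|\le n^{-2/5-\zeta}$ on $[0,x_0+1]$;*

(c) *$\big|\int\kappa*1_{[s,t)}\,d\mu\big|\le n^{-2/5-\zeta}(t-s)+n^{-4/5}$ for all $x_0-\delta\le s<t\le x_0+\delta$.*

To localize, write $x_t=x_0+n^{-1/5}t$, $a=|f_0'(x_0)|/2$ and
$$\phi[F](t)=-n^{2/5}\{F(x_t)-F_0(x_0)-f_0(x_0)(x_t-x_0)\},\qquad W_n(t)=-n^{3/5}\{\nu_n(x_t)-\nu_n(x_0)\}.$$
The local empirical process $W_n$ converges in distribution to $g_0(x_0)^{1/2}W$, uniformly on compacta. Summing the maximal inequality $\mathrm E\sup_{|t|\le S}W_n^2\le CS$ over dyadic $S$ gives $\sup_t|W_n(t)|/(1+|t|)=O_P(1)$.

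Let $H_a$ be the invelope of $Y_a(t)=g_0(x_0)^{1/2}\int_0^tW+at^4/12$. The next lemma identifies the limit through its characterization, as in Groeneboom, Jongbloed and Wellner (2001b). Tightness comes from a blow-up argument of the kind used in elliptic regularity theory.

**Lemma 3.3.** *Let $F_n$ be random concave piecewise linear functions converging to $F_0$ in probability, uniformly near $x_0$. Put $\phi_n=\phi[F_n]$. Let $\Delta_n$ be absolutely continuous and vanish at the knots of $\phi_n$. Suppose that, uniformly on $|t|\le R_n$ whenever $R_n=o(n^{1/5})$, we have $\Delta_n\ge-o_P(1)$ and*
$$\Delta_n'(t)=\Delta_n'(0)+\int_0^t\omega_n\,(\phi_n-\phi[F_0])-W_n(t)+o_P(1+|t|),\tag{3}$$
*with $\omega_n=1+o_P(1)$. Then $(\phi_n(0),\phi_n'(0))\xrightarrow{d}(H_a''(0),H_a'''(0))$. For two such sequences, the difference of these vectors tends to zero in probability.*

**Proof.** Let $R_nn^{-1/5}$ tend to zero slowly enough that $\sup_{|t|\le R_n}|\phi_n(t)-at^2|=o_P(R_n^2)$. On this range $\phi[F_0](t)=at^2(1+o(1))$. Let $S_n$ be the smallest $S\ge1$ such that
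$$|\phi_n(t)-at^2|\le\tfrac a2\max(S^2,t^2)\quad\text{for }|t|\le R_n.\tag{4}$$
Then $S_n=o_P(R_n)$. If $S_n>1$, equality holds at some $|t|\le S_n$. No affine function lies between $at^2/2$ and $3at^2/2$ on an interval $[S,100S]$. So $\phi_n$ has a knot in each of $\pm[S_n,100S_n]$.

Suppose $S_n$ is not tight. We can then choose a sequence of realizations along which $S_n\to\infty$, $R_n/S_n\to\infty$, the $o_P$ terms tend to zero and the $O_P$ terms stay bounded. Along a subsequence, $S_n^{-2}\phi_n(S_nt)$ converges locally uniformly to a convex function $\phi$. It satisfies (4) with $S=1$, and $\phi\not\equiv at^2$.

The two knots and (3) show that $S_n^{-4}\Delta_n(S_nt)$ converges along a further subsequence. Its limit $\Delta$ is nonnegative, satisfies $\Delta''=\phi-at^2$, and vanishes on the support of $\phi''$. That support is unbounded in both directions. On a gap $(t_1,t_2)$ of the support, $\Delta$ has double zeros at both ends, so
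$$\Delta(t)=-\tfrac a{12}(t-t_1)^2(t_2-t)^2<0.$$
Hence there are no gaps. Thus $\Delta\equiv0$ and $\phi\equiv at^2$, a contradiction.

So $S_n=O_P(1)$. By (4) and convexity, $\phi_n$ is tight for locally uniform convergence. By (3) and the two knots, so is $\Delta_n$. Consider any joint limit of $(W_n,\phi_n,\Delta_n)$. In it, $\Delta+Y_a$ majorizes $Y_a$, has the convex second derivative $\phi$, and equals $Y_a$ on the support of $\phi''$. Therefore $\Delta+Y_a=H_a$.

Convexity gives convergence of the derivatives at zero. For two sequences, take joint limits with the same $W_n$ and use uniqueness of the invelope. ∎

**Proof of Theorem 3.1.** By Proposition 3.2(a) and concavity, $\hat F\to F_0$ uniformly near $x_0$. By (b), also $\hat g\to g_0$ there. Moreover, $\hat g'=\hat f-\kappa*\hat f$ is bounded near $x_0$. So $\omega_n(t)=g_0(x_0)/\hat g(x_t)$ tends to one uniformly on $|t|\le R_n$, and its total variation there tends to zero.

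For $s<t$,
$$D'(t)-D'(s)=-\int T1_{[s,t)}\,d\mu=\int_s^t\frac{e-\kappa*e}{\hat g}-\int_{[s,t)}\frac{d\nu_n}{\hat g}+\int\kappa*1_{[s,t)}\,d\mu .$$
Put $\Delta_n(t)=-n^{4/5}g_0(x_0)D(x_t)$. Parts (b) and (c) of the proposition, with partial integration in the $\nu_n$ term, give (3). The other conditions on $\Delta_n$ follow from (1). Lemma 3.3 therefore applies. Brownian scaling gives
$$(H_a''(0),H_a'''(0))\overset d=(H''(0)/c_1,\,H'''(0)/c_2),$$
which proves the first assertion.

For the LS estimator take $\Delta_n(t)=n^{4/5}\tilde D(x_t)$. The function $\ell*\nu_n$ is Lipschitz near $x_0$ with constant $O_P(n^{-1/2})$. Hence (2) gives (3) with $\omega_n=1$. Between observations near $x_0$, $\tilde D''$ is bounded, and the spacings are $O_P(n^{-1}\log n)$. So $\Delta_n\ge-o_P(1)$, and the last part of Lemma 3.3 completes the proof. ∎

## 4. Failure of the ML estimator under heavy-tailed noise

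When the noise has a very heavy tail, the likelihood attributes extreme observations to $X$. This takes mass away from every bounded interval.

**Theorem 4.1.** *Let $r_n\to\infty$. There are a mixture $k$ of exponential densities, satisfying (A) with $\kappa$ Lipschitz, and numbers $\pi_n\to0$ with $r_n\pi_n\to\infty$, for which the following holds. For every concave $F_0$ with a density of bounded support, and every $x_0>0$,*
$$\pi_n^{-1}\{\hat F(x_0)-F_0(x_0)\}\xrightarrow{P}-F_0(x_0).$$

Taking $r_n=n^{2/5}$ and $f_0(x)=2(1-x)_+$ disproves the conjecture, since all hypotheses of JM hold at $x_0=1/2$.

**Proof.** Choose integers $j_0=0$ and $j_{m+1}\ge2\cdot16^{j_m}$, growing so fast that $r_n\ge m$ whenever $m\ge1$ and $n\ge4^{j_m}$. Let $N$ be integer valued, with $P(N\ge j_m)=1/\log(\mathrm e+m)$ and with constant probabilities $p_j$ on each range $j_m\le j<j_{m+1}$. Let the noise be $2^N$ times an independent standard exponential variable, so that
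$$k(x)=\sum_jp_j2^{-j}\exp(-x/2^j).$$
Then $\kappa$ is decreasing, Lipschitz and $O(1/(1+x))$, so (A) holds. Since $p_j\le2/j$, splitting the sum at $2^j=\sqrt z$ gives $zk(z)\le C/\log z$ for large $z$.

Define $m=m(n)$ by $4^{j_m}\le n<4^{j_{m+1}}$. Put
$$\pi_n=1/\log(\mathrm e+m),\qquad a_n=1-\pi_n,\qquad b_n=2^{n^2}.$$
Then $r_n\pi_n\to\infty$, $m\le\log n$ and $j_{m+2}>2n^2$. It follows that $K(n/2)$ and $K(2b_n)$ equal $a_n+O(1/m)$. So $K$, $G_0$ and $\mathbb G_n$ all equal $a_n+O_P(1/m)$ on $[n,2b_n]$.

Write $\hat F$ as a mixture of uniform distributions on intervals $[0,\theta]$. Let $\hat q$ be the weight of the components with $\theta\le b_n$, and let $\hat g_1\le\hat g$ be their contribution to $\hat g$. Equality in (1) and Lemma 2.1(ii) give
$$\hat q=\int\hat g_1\,d\rho\le\mathbb G_n(2b_n)+C\sum_{Z_i>2b_n}Z_ik(Z_i/2)\le a_n+O_P(1/m).$$
Hence $\int_0^n\hat g\le\hat F(n)K(n)\le(\hat q+n/b_n)K(n)\le a_n^2+O_P(1/m)$.

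Put $\bar g(z)=\hat g(z)+n^{-3}z$ and $v=a_ng_0/(a_ng_0+\bar g)$. By (1), $\int g_0\,d\rho\le1$. Since $4v-1\le v/(1-v)\le a_ng_0/\hat g$, we obtain
$$4\int_0^nv\,d\mathbb G_n\le2a_n+O_P(1/m).$$
By Lemma 2.1(i), $v$ has variation $O(\log n)$ on the interval $\{z\in[1/n,n]:g_0(z)\ge n^{-3}z\}$. The rest of $[0,n]$ has $G_0$-mass $O(1/n)$. So the last display also holds with $G_0$ in place of $\mathbb G_n$. Therefore
$$\int_0^n\frac{(\bar g-a_ng_0)^2}{\bar g+a_ng_0}=\int_0^n\bar g-3a_nG_0(n)+4a_n\int_0^nv\,dG_0=O_P(1/m).$$
By the Cauchy–Schwarz inequality, $\int_0^n|\hat g-a_ng_0|=O_P(m^{-1/2})$.

The function $\psi=\hat F-a_nF_0$ satisfies $k(0)\psi=\hat g-a_ng_0+\kappa*\psi$. Gronwall's inequality gives $\int_0^{2x_0}|\psi|=O_P(m^{-1/2})$. As $\psi$ is $1/x_0$-Lipschitz on $[x_0,2x_0]$, we conclude that $\psi(x_0)=O_P(m^{-1/4})=o_P(\pi_n)$. ∎

## Appendix: proof of Proposition 3.2

We first remove from $e$ its oscillations between closely spaced knots. These are nearly orthogonal to the nonlocal terms. What remains is bounded by applying Lemma 2.1(iii) to truncated versions of it. The truncation points are chosen by averaging, as in Caccioppoli-type energy estimates.

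Throughout, $n$ is large and $\lesssim$ means inequality up to a factor $C(\log n)^C$. Constants depend only on $k$, $F_0$ and $x_0$. Put
$$B=n^{\alpha/1000},\qquad h=n^{-1/5}B^{20},\qquad Q=B^{(p-2)/100}.$$
Then $h^{2+\alpha/2}\le n^{-2/5}B^{-50}$. By (B), $1-K(v)\le Cv^{-p}$ and $k(v)\le Cv^{-1-p}$. We write $\|v\|_{BV}$ for the supremum of $|v|$ plus its total variation, on the interval under consideration.

### Empirical process bounds

Let $\Psi_d$ consist of the functions with at most $d$ pieces, each of the form $a_1+a_2x-a_3F_0(x)$ with $|a_1|,|a_2|\le n^4$ and $a_3\in\{0,1\}$.

**Lemma A.1.** *With probability tending to one, the following hold, where $\lambda=Cn^{-1}\log n$.*

(i) *No observation is below $n^{-2}$, and no two are within $n^{-3}$ of each other.*

(ii) *For every interval $I$ and every $v\ge0$,*
$$\tfrac12\int_Iv\,dG_0-\lambda\|v\|_{BV}\le\int_Iv\,d\mathbb G_n\le2\int_Iv\,dG_0+\lambda\|v\|_{BV}.$$

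(iii) *For all $d\le n^2$, $\psi\in\Psi_d$, $v\in\{T\psi,\kappa*\psi\}$ and intervals $I\subset[0,2n^3]$,*
$$\Big|\int_Iv\,d\nu_n\Big|\lesssim\Big(\frac dn\int_Iv^2dG_0\Big)^{1/2}+\frac dn\sup_I|v|+n^{-10}.$$

**Proof.** Part (i) follows from $g_0\le1$. For $v=1$, part (ii) follows from Bernstein's inequality on a grid of $n$ quantiles. Integrating over the level sets of $v$ gives the general case.

For (iii), round the coefficients and break points of $\psi$ to a grid of mesh $n^{-30}$. Remove from $I$ the $O(d)$ grid intervals containing a break point or an end of $I$. By (i), this changes the integral by at most $C(d/n)\sup_I|v|$. On the remaining set, rounding changes $v$ by at most $n^{-20}$, because $\kappa$ is bounded. There are $n^{O(d)}$ rounded and restricted functions. Bernstein's inequality and a union bound finish the proof. ∎

From now on we work on this event.

### Removing the fine oscillations

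Let $b=\sup\{x\le B:\hat f(x)\ge B^{-4}\}$, with $\sup\emptyset=0$. Let $\mathcal C=[1/B,\,b-1/B]$, which may be empty. For $x\in\mathcal C$ and all $z$,
$$k(z-x)\le CB^5\hat g(z).\tag{5}$$
For $z\ge x+1/B$ this follows by restricting the convolution to $[x,x+1/B]$. For $x\le z<x+1/B$ it follows from $\hat g\ge K\hat f$. On $\mathcal C$ we also have $|\hat g'|\le CB$, so $1/\hat g$ is $CB^{11}$-Lipschitz there.

Partition $\mathcal C$ into $O(B/h)$ intervals. Each should lie between consecutive multiples of $h$, and in its interior $\hat f+f_0$ should decrease by at most $h$. In each interval with at least two knots, call the half-open interval from its first to its last knot a *cell*.

On each cell let $r$ be $e$ minus its $L^2$ projection onto affine functions. Put $r=0$ outside the cells. Then $|r|\le Ch^2$, and $r$ has total variation at most $CBh$. Define
$$e^*=e-r,\qquad u=Te^*,\qquad\text{so that}\qquad\hat g-g_0=u+Tr .$$
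The function $e^*$ is affine on cells, convex between knots, and jumps only at knots. By (5), $k*|dr|\le CB^6h\,\hat g\le\hat g$.

A *truncation at $\sigma$* is a function $\psi$ that equals $e^*$ on $[0,\sigma)$ and is constant on $[\sigma,\infty)$, with value between $e^*(\sigma-)$ and $e^*(\sigma)$. For an admissible truncation, Lemma 2.1(iii) and (5) give
$$\int T\psi\,d\mu\ge-1/n.\tag{6}$$

Any truncation $\psi_1$ at a point $\tau$ can be made admissible as follows. If $\tau$ is a knot or $e^{*\prime}(\tau-)\le0$, it is already admissible; put $\sigma=\tau$ and $\psi=\psi_1$. Otherwise let $(\sigma,\tau)$ be the largest knot-free interval ending at $\tau$ on which $e^{*\prime}\ge0$, and put $\psi=e^*(\cdot\wedge\sigma)$. In both cases $\psi$ is admissible and
$$T\psi=T\psi_1-y_0,\qquad y_0=k*(e^{*\prime}1_{(\sigma,\tau)})\ge0.\tag{7}$$

### Scales and blocks

For $j\ge0$ put $\Theta_j=Q^{3j-9}$, $\Lambda_j=n^{-4/5}\Theta_j^{1/5}$ and
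$$M_j=n^3\wedge\inf\{x>0:x^3\hat f(x\vee B)\ge\Theta_j\}.$$
Let $m$ be the first index for which one of the following holds:
$$\text{(I)}\ \ \Theta_mM_m^{-2}\le n^{-19/20},\qquad\qquad\text{(II)}\ \ Q^{4m/5}\ge n.$$
Then $m\le C$, $\Theta_m\le n^4$, and $M_j\le n^{5/2}$ for $j<m$. Using monotonicity of $\hat f$ and $x\hat f(x)\le1$, we get
$$M_0\ge B^{3/10},\qquad M_{j-1}\le M_j/Q\quad(1\le j\le m),\qquad M_m\ge n^{0.47}.\tag{8}$$
Put $z^*=2M_m$. Lemma 2.1(ii), summed dyadically, gives
$$\int_{z>z^*}k(z/2)\,\{\rho(dz)+dz\}\le CM_m^{-p}\le n^{-9/10}.\tag{9}$$

Cut $[n^{-2},z^*]$ wherever one of the monotone functions $z$, $\hat g(z)/z$, $g_0(z)/z$ crosses a power of two exceeding $n^{-8}$. This produces $O(\log n)$ *blocks*. A block $I$ is *small* if $\int_I(\hat g+g_0)<n^{-9/10}$. We also count $[0,n^{-2})$ as a small block. The total mass of the small blocks under $\hat g$, $g_0$ and $\mathbb G_n$ is $\lesssim n^{-9/10}$.

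Any other block contains an observation or has $\hat g$-mass at least $n^{-9/10}/2$. Using Lemma 2.1(ii) in the first case, we see that $\hat g\ge cn^{-4}$ on it, and that $\hat g$ varies there by at most a factor four. Call such a block *bad* if $g_0\ge10\hat g$ throughout, and *good* otherwise. On good blocks $g_0\le C\hat g$. On bad blocks $0.8g_0\le-u\le g_0$.

Let $\mathcal R$ be the union of the good and bad blocks, and define
$$\|y\|_S^2=\int_{S\cap\mathcal R}y^2/\hat g,\qquad \|y\|=\|y\|_{\mathcal R}.$$
If $y=T\psi$ for a truncation $\psi$, then $-\hat g-g_0\le y\le2\hat g$, and the same holds for $y=u$. So for $S\subset[0,z^*]$,
$$\int_Sy^2\lesssim\sup_S(\hat g+g_0)\,(\|y\|_S^2+n^{-9/10}),\qquad\int_S|y|\lesssim\|y\|_S+n^{-9/10}.\tag{10}$$

### The energy inequality

Let $I$ be a subinterval of a good block. Then
$$\int_Iy\,d\mu=-\int_I\frac{yu}{\hat g}-\int_I\frac{y\,Tr}{\hat g}+\int_I\frac y{\hat g}\,d\nu_n.\tag{11}$$
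The next two lemmas bound the last two terms.

**Lemma A.2.** *Let $y=T\psi$ with $\psi$ a truncation, or $y=\kappa*\psi$ with $\psi$ bounded. Then*
$$\Big|\int_Iy\,Tr/\hat g\Big|\le n^{-2/5}B^{-30}\big(\|y\|_I+\|y\|_{L^2[0,B]}+\|\psi\|_{L^1[0,B]}\big).$$

**Proof.** Let $\tilde r$ be supported by the cells and have mean zero on each. Subtracting from $\kappa$ its means over the corresponding intervals of length $h$, we obtain from (A)
$$\Big|\int\tilde r(z)\kappa(\pm(z-x))\,dz\Big|\le Ch^\alpha\sup|\tilde r|.\tag{12}$$
Similarly, subtracting $\kappa(\cdot-\inf J)$ on each cell $J$ gives $\|\kappa*r\|_{L^1}\le CBh^{2+\alpha}$. By (5), $|\kappa*r|\le CB^5h^2\hat g$. Hence $\|\kappa*r\|\le CB^3h^{2+\alpha/2}$, which takes care of the term $\kappa*r$ in $Tr$.

For the term $r$, put $\tilde r=r/\hat g(\inf J)$ on each cell $J\subset I$ that does not contain the truncation point. Put $\tilde r=0$ elsewhere. At most three cells meeting $I$ are omitted, so
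$$\|1_Ir/\hat g-\tilde r\|_{L^2}\le CB^{12}h^{5/2}.$$
If $\psi$ is a truncation, then $\int\tilde r\psi=0$, because $\psi$ is affine on the cells used. In both cases (12) gives $|\int\tilde r\,(\kappa*\psi)|\le CB^5h^{2+\alpha}\|\psi\|_{L^1[0,B]}$. The lemma follows from the choice of $h$. ∎

On a good block, $\|1/\hat g\|_{BV}\le C/\sup\hat g$. Partial integration therefore turns Lemma A.1(iii) into
$$\Big|\int_I\frac v{\hat g}\,d\nu_n\Big|\lesssim\sqrt{d/n}\,\|v\|_I+d/n\qquad\text{if }|v|\le C\hat g\text{ on }I.\tag{13}$$

**Lemma A.3.** *If $\psi$ is a truncation at $\sigma\le M_j$, with $j\le m$, and $y=T\psi$, then*
$$\Big|\int_I(y/\hat g)\,d\nu_n\Big|\lesssim\Lambda_j^{1/2}\|y\|_I+\Lambda_j.$$

**Proof.** We first note that
$$\|T\varphi\|^2\lesssim\int\frac{\varphi^2}{K\hat f}.\tag{14}$$
For the term $\varphi$ this follows from $\hat g\ge K\hat f$. For the term $\kappa*\varphi$, the Cauchy–Schwarz inequality gives
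$$(\kappa*\varphi)^2\le\Big(\frac{\kappa^2}{k+n^{-5}}*\frac{\varphi^2}{\hat f}\Big)(\hat g+n^{-5}),$$
and $\int\kappa^2/(k+n^{-5})\le C\log n$.

Divide $[n^{-2},\sigma]\setminus\mathcal C$ into $O(\log n)$ intervals $A$, cutting in particular at $1/B$, $b$ and $B$. Arrange that on each $A$ either $\hat f\le n^{-6}$, or both $x$ and $\hat f$ vary by at most a factor two. Where $\hat f\le n^{-6}$, replacing $\hat F$ by its chord changes $y$ by at most $n^{-6}$. This is negligible, since $\hat g\ge cn^{-4}$ on $\mathcal R$.

For the other intervals put $\gamma_A=\inf_A\hat f$. Then
$$\gamma_A|A|^3/K(\inf A)\le C\Theta_j.\tag{15}$$
Beyond $B$ this holds by the definition of $M_j$. Before $B$, the left side is at most $C/B\le C\Theta_j$. To see this, use $\hat f\le1/x$ on $[0,1/B]$, use $|A|\le1/B$ on the rest of $[b-1/B,b]$, and use $\hat f\le B^{-4}$ on $(b,B]$.

Let $N=\lceil(n\Theta_j)^{1/5}\rceil$. Split each such $A$ into $O(N)$ pieces of length at most $|A|/N$, inside which $\hat f$ decreases by at most $\gamma_A/N$. Let $\varphi$ be $\hat F$ minus its chord on each piece, and zero elsewhere. Then $|\varphi|\le\gamma_A|A|/N^2$ on $A$, and $|\varphi'|\le\hat f$. Hence $|T\varphi|\le\hat g$, and (14) and (15) give
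$$\|T\varphi\|^2\lesssim\Theta_j/N^4\le\Lambda_j.$$
On $\mathcal C$, $\psi$ has only $O(B/h)$ pieces. So $\psi-\varphi\in\Psi_d$ with $d\lesssim N$, and (13) gives the required bound for $T(\psi-\varphi)$.

On each $A$, concavity makes $\varphi$ a combination of tent functions $\varphi_\theta\in\Psi_4$, with nonnegative weights of sum at most one. Each tent lives on one piece and has slopes bounded by $\gamma_A$. Thus $|T\varphi_\theta|\le\hat g$ and $\|T\varphi_\theta\|^2\lesssim\Theta_j/N^3$. By (13), the contribution of $T\varphi$ is
$$\lesssim(\Theta_j/(nN^3))^{1/2}+1/n\lesssim\Lambda_j.\qquad∎$$

**Lemma A.4.** *Let $\psi$ be an admissible truncation at $\sigma\le M_j$, with $j\le m$, and let $y=T\psi$. For every $\xi\le z^*$,*
$$\|u\|^2_{[0,\xi]}\lesssim\Lambda_j+\|y-u\|^2_{[0,\xi]}+n^{-1/10}\|u\|^2_{[0,2\xi]}+\int_{\mathcal R\cap(\xi,\infty)}\frac{y^2+|yu|}{\hat g}.$$

**Proof.** We bound $\int y\,d\mu$ from above block by block, splitting the block that contains $\xi$, and compare with (6). The small blocks contribute $\lesssim n^{-9/10}\le\Lambda_j$. So does $(z^*,\infty)$, by (9) and $|y(z)|\le3k(z/2)$.

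On good blocks we use (11). Lemma 2.2 gives $\|\psi\|_{L^1[0,B]}\le CB^{3/2}\|y\|_{L^2[0,B]}$. So by (10) and Lemmas A.2 and A.3, the last two terms of (11) are $\lesssim\Lambda_j^{1/2}\|y\|+\Lambda_j$. To the left of $\xi$ we use $-yu\le\frac12(y-u)^2-\frac12u^2$ in the first term.

Now let $I$ be part of a bad block. The function $y$ is $k*(\hat f1_{[0,\sigma]})-k*(f_01_{[0,\sigma]})$ plus a term coming from $dr$. By (5), that term has $BV$ norm at most $C\sup_I\hat g$. Lemma 2.1(i), applied to the other two terms, gives
$$\|y_+/\hat g\|_{BV}\le C,\qquad\|y_-/\hat g\|_{BV}\le C\sup_I(g_0/\hat g).$$
For the first bound, note that capping the subtracted term at a suitable multiple of $\sup_I\hat g$ does not change $y_+$.

To the right of $\xi$, Lemma A.1(ii) now gives $\int_Iy\,d\mu\le3\int_I|yu|/\hat g+C\lambda$. To the left of $\xi$ it gives
$$\int_Iy\,d\mu\le\int_I(2y_+-0.4y_-)\frac{g_0}{\hat g}+C\lambda\sup_I\frac{g_0}{\hat g}\le\int_I\frac{3|y-u||u|-0.4u^2}{\hat g}+C\lambda n^{9/10}\|u\|^2_{[0,2\xi]}.$$
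The last step uses $y_+\le|y-u|$ and $y_-\ge|u|-|y-u|$. It also uses that the whole block lies in $[0,2\xi]$ and has $G_0$-mass at least $n^{-9/10}/2$.

Finally, sum over the blocks. Absorb $\Lambda_j^{1/2}\|y\|$ using
$$\|y\|\le\|u\|_{[0,\xi]}+\|y-u\|_{[0,\xi]}+\|y\|_{(\xi,\infty)}$$
and Young's inequality. ∎

### Choice of the truncation point

Put $E_j=\|u\|^2_{[0,M_j]}+n^{-9/10}$ for $j<m$, and $E_m=\|u\|^2+n^{-9/10}$.

**Lemma A.5.** *We have $E_m\lesssim1$. In case (I), $E_m\lesssim\Lambda_m$.*

**Proof.** A good block contributes at most $C$ to $\|u\|^2$. A bad block $I$ contributes at most $C\rho(I)\sup_Ig_0$, by Lemma A.1(ii). This is bounded by Lemma 2.1(ii), because $g_0(z)\le C/(1+z)$.

In case (I), write $M=M_m$. Then $M\hat f(M/4)\le64n^{-19/20}$. So on $[M/2,2M]$,
$$z\hat g(z)\le2M\{\hat f(M/4)+k(M/4)\}\le Cn^{-0.94}.$$
By Lemmas 2.1(ii) and A.1(ii), every block meeting this interval is small. Thus $\mathcal R\subset[0,M/2)$.

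Apply (7) with $\tau=M/2$. The interval $(\sigma,\tau)$ meets no cell, so $e^{*\prime}\le\hat f\le\hat f(M/4)$ on it. Hence $y_0\le\hat g$ and
$$\|T\psi-u\|^2=\|y_0\|^2\le\int y_0\le M\hat f(M/4)\le\Lambda_m.$$
Now use Lemma A.4 with $\xi=z^*$. ∎

**Lemma A.6.** *For $1\le j<m$,*
$$E_{j-1}\lesssim\Lambda_j+Q^{-1}\sum_{i=j}^mQ^{-(i-j)}E_i.$$

**Proof.** Write $M=M_j$, $E=E_j$ and $L=M/Q$.

*Step 1: a flat interval.* On $[M/4,M/2]$ we have $\Theta_jM^{-3}\le\hat f\le4/M$. So it has a subinterval $V_0$ of length at least $cM/\log n$ on which $\gamma\le\hat f\le2\gamma$, where $\Theta_jM^{-3}\le\gamma\le4/M$. Since (I) fails at $j$, $\gamma M>n^{-19/20}$. By (8), $M^{p-2}\ge Q^{30}$, and therefore
$$L^{-p}\le Q^{-17}\gamma L.\tag{16}$$

On the last three quarters of $V_0$ we get $\hat g\le2\gamma+k(L)\le3\gamma$. By Lemmas 2.1(ii) and A.1(ii), the second quarter has $G_0$-mass at most $C\gamma M$. Since $g_0(z)/z$ decreases, $g_0\lesssim\gamma$ on the second half of $V_0$.

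Let $w=u+\beta*u$, so that $e^*(x)=w(x)+\int_0^xw$. Let $V$ be the last quarter of $V_0$. The tail of $\beta$ beyond $L$ has $L^1$ norm at most $CL^{-p}$, and $L^{-2p}\le\gamma/Q$ by (16). So (10) gives
$$\|w\|^2_{L^1[0,M]}+\|w\|^2_{L^2[0,M]}\lesssim E,\qquad\int_V(u^2+w^2)\lesssim\gamma E.\tag{17}$$

*Step 2: the truncation.* By averaging, there is a point $t$ in the middle third of $V$ with
$$\eta^2:=w(t)^2+w(t+1)^2+\int_t^{t+1}w^2\lesssim\frac{\gamma E}M,\qquad\int_{t-2L}^{t+2L}(u^2+w^2)\lesssim\frac{\gamma E}Q.$$
The chord $\chi$ of $e^*$ over $[t,t+1]$ has slope at most $3\eta$ in absolute value.

Let $\tau=\inf\{x>t:e^*(x)\le\chi(x)\}\in[t,t+1]$. Then $\chi(\tau)$ lies between $e^*(\tau-)$ and $e^*(\tau)$. Moreover, either $\tau$ is a knot or $e^{*\prime}(\tau-)\le3\eta$. Let $\psi_1$ be the truncation at $\tau$ with final value $\chi(\tau)$. Take $\sigma$, $\psi$ and $y_0$ from (7). By convexity $0\le e^{*\prime}\le3\eta$ on $(\sigma,\tau)$, so $0\le y_0\le3\eta K$. Put $y=T\psi$ and $\xi=\sigma+L$.

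For $z\ge\sigma$, Lemma 2.2 gives
$$y(z)=\int_0^\sigma(k-\kappa)(z-x)w(x)\,dx+\Big(\psi(\sigma)-\int_0^\sigma w\Big)k(z-\sigma).\tag{18}$$
The same formula holds for $T\psi_1$, with $\tau$ and $\psi_1$ in place of $\sigma$ and $\psi$. For $\psi_1$, the coefficient in parentheses is at most $5\eta$ in absolute value. For $\psi$, it is at most $5\eta+3\eta M+\|w\|_{L^1[0,M]}\lesssim E^{1/2}$.

*Step 3: to the left of $\xi$.* Splitting the integral in (18) for $\psi_1$ at $\tau-L$ gives
$$\int_\tau^\infty(T\psi_1)^2\lesssim\eta^2+\int_{\tau-L}^\tau w^2+L^{-2p}E\lesssim\gamma E/Q.$$
On $[0,\sigma)$ we have $y=u$. On $[\sigma,\xi]$ we have $\hat g\ge\gamma K$ and
$$|y-u|\le3\eta K+(|T\psi_1|+|u|)1_{[\tau,\tau+L]}.$$
Hence $\|y-u\|^2_{[0,\xi]}\lesssim\eta^2L/\gamma+E/Q\lesssim E/Q$.

*Step 4: to the right of $\xi$.* For $z\ge\xi$ we have $\hat g(z)\ge\gamma Lk(z-\sigma)$. By (17), (18) and the Cauchy–Schwarz inequality,
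$$y(z)^2\lesssim k(z-\sigma)\Big\{Ek(z-\sigma)+\int_0^\sigma\kappa(z-x)w(x)^2\,dx\Big\}.$$
Together with (16), this gives for $v\ge L$
$$\|y\|^2_{[\sigma+v,\infty)}\lesssim\frac{Ev^{-p}}{\gamma L}\le Q^{-17}(L/v)^pE.$$
Split $(\xi,z^*]$ at $M_j,\dots,M_{m-1}$. For $i>j$, (8) gives $M_{i-1}-\sigma\ge Q^{i-j}L/2$. Therefore
$$\int_{\mathcal R\cap(\xi,\infty)}\frac{y^2+|yu|}{\hat g}\lesssim\sum_{i=j}^mQ^{-8-(i-j)}E_i.$$
Since $M_{j-1}\le L\le\xi\le M/2$, Lemma A.4 completes the proof. ∎

### Completion of the proof

Let $\mathcal E=\max_{j\le m}Q^{-4j/5}E_j$. Lemma A.5 bounds the terms with $j\ge m-1$, and Lemma A.6 bounds the others. This gives
$$\mathcal E\lesssim n^{-4/5}Q^{-1}+Q^{-1/5}\mathcal E,$$
and hence $\mathcal E\lesssim n^{-4/5}Q^{-1}$. By (8), $M_{j-1}\ge Q^j$, so
$$\|u\|^2_{[0,t]}\lesssim n^{-4/5}Q^{-1}t^{4/5}\qquad\text{for all }t\ge1.\tag{19}$$

Define $\zeta$ by $n^\zeta=Q^{1/3}$. Lemma 2.2, (10) and (19) give $\|e^*\|_{L^2[0,x_0+1]}\lesssim n^{-2/5}Q^{-1/2}$. Part (a) follows because $|r|\le Ch^2\le Cn^{-0.36}$. Part (b) follows because $\kappa\in L^2$ and, by (12), $|\kappa*r|\le Ch^{2+\alpha}$.

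For (c), choose $\delta<\min(1,x_0)/3$ with $f_0(x_0+3\delta)>0$. By (a) and concavity, $\hat f(x_0+2\delta)\ge c$. As in (5), it follows that $k(z-x)\le C\hat g(z)$ for $|x-x_0|\le\delta$ and all $z$. Put
$$y(z)=(\kappa*1_{[s,t)})(z)=k((z-t)_+)-k((z-s)_+).$$
Then $0\le y\le C\hat g$, and $\|y/\hat g\|_{BV}\le C$ on every good or bad block. The small blocks and $(z^*,\infty)$ contribute $\lesssim n^{-9/10}$ to $|\int y\,d\mu|$.

On any other block $I$ we have $\hat g(z)\ge c\{k(z-x)+n^{-5}\}$. The bound $\kappa(z-x)\le C/(1+z)$ and Minkowski's inequality then give
$$\|y\|_I\le\int_s^t\|\kappa(\cdot-x)\|_I\,dx\lesssim(t-s)(1+\sup I)^{-1/2}.$$
By (19), $\|y\|_I\|u\|_I\lesssim n^{-2/5}Q^{-1/2}(t-s)$.

On a bad block, Lemma A.1(ii) gives $|\int_Iy\,d\mu|\le4\|y\|_I\|u\|_I+C\lambda$. On a good block, (11), Lemma A.2 and (13) with $d=3$ give
$$\Big|\int_Iy\,d\mu\Big|\lesssim\|y\|_I\|u\|_I+(n^{-2/5}B^{-30}+n^{-1/2})(t-s)+1/n.$$
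Summing over the $O(\log n)$ blocks proves (c). ∎

## References

Benjrada, M. E.-S., Durot, C. and Lando, T. (2026). Inference for concave distribution functions under measurement error. arXiv:2601.04906.

Deng, H., Han, Q. and Sen, B. (2020). Inference for local parameters in convexity constrained models. arXiv:2006.10264.

Gripenberg, G., Londen, S.-O. and Staffans, O. (1990). *Volterra Integral and Functional Equations.* Cambridge Univ. Press.

Groeneboom, P. (2013). Nonparametric (smoothed) likelihood and integral equations. *J. Statist. Plann. Inference* **143** 2039–2065.

Groeneboom, P., Jongbloed, G. and Wellner, J. A. (2001a). A canonical process for estimation of convex functions: the "invelope" of integrated Brownian motion $+t^4$. *Ann. Statist.* **29** 1620–1652.

Groeneboom, P., Jongbloed, G. and Wellner, J. A. (2001b). Estimation of a convex function: characterizations and asymptotic theory. *Ann. Statist.* **29** 1653–1698.

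Groeneboom, P. and Wellner, J. A. (1992). *Information Bounds and Nonparametric Maximum Likelihood Estimation.* Birkhäuser.

Jongbloed, G. and van der Meulen, F. H. (2009). Estimating a concave distribution function from data corrupted with additive noise. *Ann. Statist.* **37** 782–815.
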